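\documentclass{llncs}

\usepackage{amssymb,amsmath}
\usepackage{tikz}

\newtheorem{observation}{Observation}
\newcommand{\tw}{\mathrm{tw}}
\newcommand{\pw}{\mathrm{pw}}
\newcommand{\mf}{\mathrm{fill}}
\newcommand{\cost}{\mathrm{cost}}

\begin{document}

\title{Treewidth and Minimum Fill-In are NP-hard \\ on Unit Disk Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We determine the complexity of \textsc{Treewidth} and \textsc{Minimum Fill-In} on \emph{unit disk graphs}: both are NP-complete, even when the disks are given and all their centers fit in a $4\times 2.5$ rectangle.
\end{abstract}

\section{Introduction}\label{intro-sec}

Many algorithms eliminate the vertices of a graph one at a time, turning the remaining neighbors of each eliminated vertex into a clique. Gaussian elimination on sparse matrices works in this way, and so do exact inference in graphical models and dynamic programming over tree decompositions. Their efficiency depends on the elimination order, through the largest clique that arises and the number of edges that are created. The graph often comes from points in the plane. In spatial statistics, for example, covariances between distant sites are set to zero in order to allow a sparse Cholesky factorization~\cite{FGN06}. The nonzero entries then form a unit disk graph.

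A \emph{triangulation} of a graph $H$ is a chordal supergraph of $H$ on the same vertex set, and its edges outside $H$ are its \emph{fill edges}. The \emph{treewidth} $\tw(H)$ is the smallest clique number of a triangulation of $H$, minus one. The \emph{minimum fill-in} $\mf(H)$ is the smallest number of fill edges of a triangulation of $H$. The problems \textsc{Treewidth} and \textsc{Minimum Fill-In} ask whether the respective number is at most a given bound. Restricting the triangulations to interval graphs gives the \emph{pathwidth} $\pw(H)$ and the problems \textsc{Pathwidth} and \textsc{Interval Completion}.

\textsc{Treewidth}~\cite{ACP87} and \textsc{Minimum Fill-In}~\cite{Yannakakis81} are NP-complete already on co-bipartite graphs. \textsc{Treewidth} stays NP-complete on graphs of maximum degree nine~\cite{BT97}, on cubic graphs, and on induced subgraphs of the three-dimensional grid~\cite{Cubic25}. Bonnet recently showed that approximating it within any constant factor is NP-hard~\cite{Bonnet26}. On the algorithmic side, both problems are fixed-parameter tractable~\cite{Bodlaender96,KST99}, and treewidth can be approximated within $O(\sqrt{\log \tw})$~\cite{FHL08}. Both problems are polynomial on every class with polynomially many minimal separators~\cite{BT01}, which covers circular-arc, circle and permutation graphs.

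The graph classes that arise from disks in the plane are not covered by these results. The grid theorem of~\cite{Cubic25} gives hardness for unit balls in three dimensions. In two dimensions, \textsc{Pathwidth} is NP-complete on planar graphs~\cite{MS88} and on unit disk graphs~\cite{DPPS01}, and K\"uhn has just proved that treedepth is NP-hard on planar graphs~\cite{Kuehn26}. The same paper lists the complexity of planar treewidth as a well-known open problem. Hence the usual route to hardness on unit disk graphs, which starts from planar instances, is not available for \textsc{Treewidth}. The treewidth of unit disk graphs is central to their algorithmic theory~\cite{FLS12,BBKMZ20} and has been studied for random instances~\cite{MP17}. To the best of our knowledge, however, the complexity of computing it has remained open, even for disks of arbitrary radii, and the same holds for the minimum fill-in.

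\vspace{0.2cm}

\noindent\textbf{Our contribution.} We prove that \textsc{Treewidth} and \textsc{Minimum Fill-In} are NP-complete on unit disk graphs. This holds even if a representation is given, all centers lie in a $4\times2.5$ rectangle, and the graph is covered by four cliques. So neither the independence number nor the area of the domain is a useful parameter. The same statement follows for \textsc{Pathwidth} and \textsc{Interval Completion}.

Our construction resembles the one by which D\'{\i}az and Mertzios proved that \textsc{Min-Bisection} is NP-hard on unit disk graphs~\cite{DM17}. They arrange \emph{crowds} of almost identical disks along \emph{tracks}, in a layout that depends only on the size of the instance. All variables interact with each other in the same way, and the balance constraint makes the sum of these interactions constant. The instance is then written into the layout by displacing a few single disks. We borrow their crowds and likewise perturb a fixed layout, with one track for each vertex of a cubic graph, but two ingredients differ. First, their tracks interact at crossings that are designed for edge cuts. Our tracks interact by competing for room in the same bags of a decomposition. Second, a triangulation has no balance constraint. We create one with a \emph{gate}, a crowd that every good elimination order can pass only after it has completed $k$ tracks. The uniform interaction of $k$ tracks is a constant, and what remains detects whether the $k$ corresponding vertices are independent.

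Several other ideas are borrowed. The description of triangulations of co-bipartite graphs by orderings is due to Yannakakis~\cite{Yannakakis81} and Arnborg et al.~\cite{ACP87}. Recovering a co-bipartite graph as a minor follows~\cite{BT97,Cubic25}. Weighted branches that must be placed before or after a common hub appear in the reduction of Monien and Sudborough~\cite{MS88}, and our tracks resemble chains of jobs with deadlines on one machine~\cite{LRK80}. Placing two cliques at almost the threshold distance, so that curvature decides adjacency, is a known device for co-bipartite unit disk graphs~\cite{AZ18}.

\vspace{0.2cm}

\noindent\textbf{Organization of the paper.} Section~\ref{prelim-sec} fixes the notation and prepares the problem from which we reduce. Section~\ref{Qn-sec} builds a unit disk graph $Q_n$ that depends only on the number $n$ of vertices of the instance. Sections~\ref{tw-sec} and~\ref{fill-sec} replace the disks of $Q_n$ by crowds of suitable sizes, which yields the reductions to \textsc{Treewidth} and to \textsc{Minimum Fill-In}. Section~\ref{conclusions-sec} closes with some questions.

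\section{Preliminaries and Notation}\label{prelim-sec}

All graphs are finite, simple and undirected. Two disjoint vertex sets are \emph{complete} to each other if all edges between them are present. Two vertices are \emph{twins} if their closed neighborhoods are equal. A \emph{unit disk representation} of a graph assigns a closed disk of radius $1$ to each vertex, so that two vertices are adjacent exactly when their centers are at distance at most $2$. A graph with such a representation is a \emph{unit disk graph}.

A graph is \emph{chordal} if it has no induced cycle of length at least four. Deleting a vertex, or adding a twin of a vertex, preserves chordality. A \emph{path decomposition} is a sequence of vertex sets, called \emph{bags}, such that every vertex and every edge lies in a bag and the bags containing any given vertex are consecutive. Turning all bags into cliques gives an interval supergraph, whose clique number is the size of a largest bag. We have $\tw(H)\le\pw(H)$, and contracting an edge never increases the treewidth (see~\cite{Bodlaender98} for these facts).

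\begin{observation}\label{cycle-obs}
Let $u,v,u'$ be consecutive on a cycle of length at least four in a chordal graph. Then $u$ and $u'$ are adjacent, or $v$ has a third neighbor on the cycle.
\end{observation}

Indeed, otherwise $v$ and a shortest path from $u$ to $u'$ through the other vertices of the cycle would form an induced cycle of length at least four.

Let $F$ be a graph whose vertices are partitioned into two nonempty cliques $A$ and $D$, such that every vertex of $A$ has a neighbor in $D$. Let $q=|D|$, and let $e(A,D)$ be the number of edges between $A$ and $D$. An \emph{ordering} is a bijection $\pi:D\to\{1,\dots,q\}$, whose values we call \emph{positions}. For $a\in A$, let $\tau(a)$ be the largest position of a neighbor of $a$ in $D$. For $1\le t\le q$ put
\[
X_t=\{b\in D:\pi(b)\le t\}\cup\{a\in A:\tau(a)\ge t\}.
\]
The \emph{load} at position $t$ and the \emph{cost} of $\pi$ are
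\[
L(t)=t-|\{a\in A:\tau(a)<t\}|,\qquad \cost(\pi)=\sum_{a\in A}\tau(a).
\]
Thus $|X_t|=|A|+L(t)$. The next lemma is essentially in~\cite{Yannakakis81,ACP87}. We include its short proof.

\begin{lemma}\label{cobip-lem}
For every ordering, $X_1,\dots,X_q$ is a path decomposition of $F$ with $D\subseteq X_q$. Moreover,
\[
\tw(F)=|A|-1+\min_\pi\max_t L(t),\qquad \mf(F)=\min_\pi\cost(\pi)-e(A,D).
\]
\end{lemma}

\begin{proof}
We have $A\subseteq X_1$ and $D\subseteq X_q$, and an edge $ab$ with $a\in A$ and $b\in D$ lies in $X_{\pi(b)}$. The bags containing a given vertex are consecutive. Let $F_\pi$ be the interval graph obtained by turning the bags into cliques. In $F_\pi$, the vertices $a\in A$ and $b\in D$ are adjacent exactly when $\pi(b)\le\tau(a)$. So $F_\pi$ has clique number $|A|+\max_tL(t)$, and it has $\cost(\pi)-e(A,D)$ fill edges.

It remains to show that every triangulation $F'$ of $F$ contains some $F_\pi$. The sets $N_{F'}(b)\cap A$ with $b\in D$ are totally ordered by inclusion, since two incomparable ones would give an induced cycle of length four. Let $\pi$ list $D$ from the largest of these sets to the smallest. Suppose that $\pi(b)\le\tau(a)$, and let $b'$ be the vertex at position $\tau(a)$. Then $a\in N_{F'}(b')\cap A\subseteq N_{F'}(b)$. Hence $F'$ contains $F_\pi$.\qed
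\end{proof}

Both reductions start from the following NP-complete problem~\cite{Mohar01}: given a cubic graph $G$ on the vertices $1,\dots,n$ and an integer $k$ with $1\le k\le n$, decide whether $G$ has an independent set of size $k$. We write $e(S)$ for the number of edges of $G$ with both ends in $S$.

Let $m=3n+1$, and call the numbers $1,\dots,m$ \emph{levels}. Number the edges of $G$ from $1$ to $3n/2$, and assign the $j$th edge to the two levels $j$ and $m-j$. Each level other than $m$ receives exactly one edge. Let $\delta_{i,\ell}=1$ if vertex $i$ is an end of the edge of level $\ell$, and $\delta_{i,\ell}=0$ otherwise. In particular $\delta_{i,0}=\delta_{i,m}=0$. Define
\[
c_{i,\ell}=2\ell+\delta_{i,\ell},\qquad p_{i,\ell}=c_{i,\ell}-c_{i,\ell-1},\qquad c_\ell(S)=\sum_{i\in S}c_{i,\ell}.
\]
Then $c_{i,0}=0$, $c_{i,m}=2m$, and $p_{i,\ell}\in\{1,2,3\}$ for $1\le\ell\le m$. The term $2\ell$ is the uniform part of the construction, and $\delta_{i,\ell}$ is the perturbation that carries $G$.

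\begin{lemma}\label{levels-lem}
Let $S$ be a set of $s$ vertices of $G$. Then $S$ is independent if and only if $c_\ell(S)\le 2s\ell+1$ for every level $\ell$. Furthermore,
\[
\sum_{\ell=1}^m c_\ell(S)=s\bigl(m(m+1)+6\bigr),\qquad
\sum_{\ell=1}^m c_\ell(S)^2=4s^2\Bigl(3m+\sum_{\ell=1}^m\ell^2\Bigr)+6s+4e(S).
\]
\end{lemma}

\begin{proof}
Write $c_\ell(S)=2s\ell+\delta_\ell$. Here $\delta_\ell\in\{0,1,2\}$ is the number of ends in $S$ of the edge of level $\ell$, and $\delta_m=0$. This gives the first claim. Every vertex has three edges, and every edge has two levels with sum $m$. Hence $\sum_\ell\delta_\ell=6s$ and $\sum_\ell\ell\,\delta_\ell=3ms$. Exactly $2e(S)$ levels have $\delta_\ell=2$, so $\sum_\ell\delta_\ell^2=6s+4e(S)$. Both identities follow by expanding.\qed
\end{proof}

\section{Construction of the unit disk graph $Q_n$}\label{Qn-sec}

This section describes a graph $Q_n$ that depends on $n$ alone. The graphs produced by our reductions are obtained from $Q_n$ by multiplying vertices. We give the adjacencies first and the disks afterwards.

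\subsection{The tracks, the gate and the detour}\label{tracks-subsec}

\begin{definition}\label{Qn-def}
An \emph{inflation} of $Q_n$ is a graph $H$ whose vertex set is partitioned into nonempty cliques, called \emph{crowds}, namely
\[
A_{i,\ell},\ B_{i,\ell},\ R_i\quad(1\le i\le n,\ 1\le\ell\le m)\qquad\text{and}\qquad P_0,\ P_1,\ P_2,\ P_3 .
\]
Let $A$ be the union of all crowds $A_{i,\ell}$ and $R_i$, let $B_i=\bigcup_\ell B_{i,\ell}$, and let $B=\bigcup_iB_i$. The edges between different crowds are exactly the following:
\begin{itemize}
\item[(a)] $A$ is a clique and $B$ is a clique;
\item[(b)] $A_{i,\ell}$ is complete to $B_{i,1}\cup\dots\cup B_{i,\ell}$;
\item[(c)] $R_i$ is complete to $B_i$ and to $P_0$;
\item[(d)] any two consecutive sets of the sequence $P_0,P_1,P_2,P_3,B$ are complete to each other.
\end{itemize}
The graph $Q_n$ itself is the inflation in which every crowd is a single vertex.
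\end{definition}

The crowds $A_{i,\ell}$, $B_{i,\ell}$ and $R_i$ with a fixed $i$ form \emph{track} $i$. We call $P_0$ the \emph{gate}, and $P_1,P_2,P_3$ the \emph{detour} (see Figure~\ref{layout-fig}). The vertices of a crowd are twins. The four cliques $A$, $B$, $P_0\cup P_1$ and $P_2\cup P_3$ cover $H$.

\begin{figure}[tbh]
\centering
\begin{tikzpicture}[scale=1.05,c/.style={circle,draw,inner sep=1pt,minimum size=7mm}]
\node[c] (p0) at (-2,0) {$P_0$};
\node[c] (p1) at (-1.5,1.5) {$P_1$};
\node[c] (p2) at (0,2.5) {$P_2$};
\node[c] (p3) at (1.5,1.5) {$P_3$};
\node[c] (a) at (0,0) {$A$};
\node[c] (b) at (2,0) {$B$};
\draw[very thick] (p0)--(p1) (p1)--(p2) (p2)--(p3) (p3)--(b);
\draw[dashed] (p0)--(a) (a)--(b);
\end{tikzpicture}
\caption{The six clusters of disk centers. A solid line joins two sets that are complete to each other. A dashed line joins two clusters at distance almost exactly $2$, whose adjacencies are given by (b) and (c) of Definition~\ref{Qn-def}.}
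\label{layout-fig}
\end{figure}

\subsection{The unit disk representation of $Q_n$}\label{representation-subsec}

There is one geometric difficulty. Within track $i$, the crowd $R_i$ has the most neighbors in $B$, and yet it must be the only crowd that reaches the gate on the opposite side. We resolve it by leaving empty space between the tracks. A disk of $A_{i,\ell}$ lies closer to $B$ than a disk of $R_i$ and covers a longer stretch of the curve that carries $B$, but most of that stretch is empty.

Let $M=6mn$ and $\varepsilon=1/(100M^2)$. For integers $u,\theta,z$ define the points
\[
\alpha(u,\theta)=\Bigl(\frac{\varepsilon^2(\theta-u^2)}{4},\ \varepsilon u\Bigr),\qquad
\beta(z)=\Bigl(2-\frac{\varepsilon^2(z^2+m^2+1)}{2},\ 2\varepsilon z\Bigr).
\]
All disks of a crowd receive the same center:
\begin{itemize}
\item $B_{i,\ell}$ is placed at $\beta(5mi+\ell)$;
\item $A_{i,\ell}$ is placed at $\alpha(5mi+\ell-m-1,\ 4m+1)$;
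\item $R_i$ is placed at $\alpha(5mi,\ -1)$;
\item $P_0,P_1,P_2,P_3$ are placed at $(-2,0)$, $(-1.5,1.5)$, $(0,2.5)$, $(1.5,1.5)$.
\end{itemize}

\begin{lemma}\label{udg-lem}
For every inflation $H$ of $Q_n$, these centers form a unit disk representation of $H$. They lie in $[-2,2]\times[0,2.5]$ and have rational coordinates with $O(\log n)$ bits.
\end{lemma}

\begin{proof}
The parameters used satisfy $0\le u,z\le M$, $|\theta|\le M^2$ and $2m^2+2\le M^2$. Hence the centers of $A$ are within distance $0.01$ of $(0,0)$, and those of $B$ are within distance $0.01$ of $(2,0)$. All centers lie in the stated rectangle, and all coordinates are integer multiples of $\varepsilon^2/4$.

In particular $A$ and $B$ are cliques. Consecutive points of the sequence
\[
(-2,0),\quad(-1.5,1.5),\quad(0,2.5),\quad(1.5,1.5),\quad(2,0)
\]
are at distance less than $1.9$, and nonconsecutive ones are at distance at least $3$. The three middle points are at distance more than $2.1$ from $(0,0)$. This settles all pairs of disks except those between $A$ and $P_0\cup B$.

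For the remaining pairs, expanding the squares gives
\begin{align}
\|\alpha(u,\theta)-(-2,0)\|^2&=4+\varepsilon^2(\theta+\eta),\label{gate-eq}\\
\|\alpha(u,\theta)-\beta(z)\|^2&=4+\varepsilon^2\bigl(2(u-z)^2-2m^2-2-\theta+\eta'\bigr),\label{window-eq}
\end{align}
where $\eta=\varepsilon^2(\theta-u^2)^2/16$ and $\eta'=\varepsilon^2(2z^2+2m^2+2+\theta-u^2)^2/16$. Both $\eta$ and $\eta'$ are nonnegative and at most $4\varepsilon^2M^4<1/2$. Since $\theta$ is odd, the integer terms in the brackets of~\eqref{gate-eq} and~\eqref{window-eq} have an odd, and hence nonzero, sum. Two disks therefore intersect exactly when this sum is negative.

By~\eqref{gate-eq}, the gate is complete to every $R_i$ and has no neighbor in any $A_{i,\ell}$. Now consider a crowd $B_{j,h}$, for which $z=5mj+h$.

For $R_i$ we have $\theta=-1$, so by~\eqref{window-eq} the disks intersect exactly when $|z-u|\le m$. Here $z-u=5m(j-i)+h$ with $1\le h\le m$, so this happens exactly when $j=i$.

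For $A_{i,\ell}$ we have $2m^2+2+\theta=2(m+1)^2+1$, so the disks intersect exactly when $|z-u|\le m+1$. Here
\[
z-u=5m(j-i)+(h-\ell+m+1),\qquad 2\le h-\ell+m+1\le 2m .
\]
If $j\ne i$, then $|z-u|\ge3m>m+1$. If $j=i$, then $|z-u|\le m+1$ holds exactly when $h\le\ell$. These are the adjacencies of Definition~\ref{Qn-def}.\qed
\end{proof}

The proof also shows that every distance between two centers differs from $2$ by at least $\varepsilon^2/10$. Coinciding disks are therefore not essential. As in~\cite{DM17}, the centers of a crowd may be spread along a very short segment.

\subsection{The core of an inflation and its orderings}\label{core-subsec}

\begin{definition}\label{core-def}
The \emph{core} of an inflation $H$ is the graph $F$ obtained from $H$ by deleting $P_1\cup P_2\cup P_3$ and making $P_0$ complete to $B$.
\end{definition}

The core is partitioned into the cliques $A$ and $D=B\cup P_0$, so Lemma~\ref{cobip-lem} applies to it. Given an ordering $\pi$ of $D$, let $\tau_{i,\ell}$ be the last position of $B_{i,1}\cup\dots\cup B_{i,\ell}$, let $t_0$ be the last position of $P_0$, and let $\rho_i=\max\{t_0,\tau_{i,m}\}$. Then $\tau(a)=\tau_{i,\ell}$ for $a\in A_{i,\ell}$, and $\tau(a)=\rho_i$ for $a\in R_i$. Note that $\tau_{i,1}\le\dots\le\tau_{i,m}$.

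Since $B\cup P_0\subseteq X_q$, the decomposition of Lemma~\ref{cobip-lem} extends to the detour.

\begin{observation}\label{extend-obs}
For every ordering of $D$, the following bags form a path decomposition of $H$:
\[
X_1,\ \dots,\ X_q,\quad B\cup P_0\cup P_3,\quad P_0\cup P_2\cup P_3,\quad P_0\cup P_1\cup P_2 .
\]
\end{observation}

\begin{definition}\label{piS-def}
Let $S$ be a set of $k$ vertices of $G$. The ordering $\pi_S$ gives consecutive positions to each crowd of $D$ and lists the crowds in three phases:
\begin{enumerate}
\item the crowds $B_{i,\ell}$ with $i\in S$, by increasing $\ell$ and, for equal $\ell$, by increasing $i$;
\item the gate $P_0$;
\item the crowds $B_{i,\ell}$ with $i\notin S$, by increasing $i$ and, for equal $i$, by increasing $\ell$.
\end{enumerate}
\end{definition}

\section{Treewidth on unit disk graphs}\label{tw-sec}

We now choose crowd sizes for which the treewidth detects an independent set of size $k$. Put
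\[
\gamma=2km+2,\qquad\sigma=(k+1)\gamma,\qquad g_\ell=\sigma-(2k\ell+1)\quad(1\le\ell\le m).
\]
Note that $g_\ell>k\gamma$ for every level, and that $g_m=\sigma-\gamma+1$. Start with the inflation in which
\[
|A_{i,\ell}|=g_\ell,\qquad|B_{i,\ell}|=g_\ell+2,\qquad|R_i|=2m+\gamma,\qquad|P_0|=\dots=|P_3|=k\gamma .
\]
This graph depends only on $n$ and $k$. For every level $\ell<m$ and each of the two ends $i$ of the edge of level $\ell$, move a single disk from $B_{i,\ell+1}$ to $B_{i,\ell}$. Call the resulting inflation $H_{G,k}$. It has $O(n^5)$ vertices, and
\[
|B_{i,\ell}|=g_\ell+p_{i,\ell}.
\]

Given an ordering $\pi$ of the set $D$ in its core, define the \emph{load of track} $i$ at position $t$ as
\[
L_i(t)=|\{b\in B_i:\pi(b)\le t\}|-\sum_{\ell:\,\tau_{i,\ell}<t}g_\ell .
\]
The total load then splits as
\begin{equation}\label{load-eq}
L(t)=\sum_{i=1}^nL_i(t)+|\{x\in P_0:\pi(x)\le t\}|-(2m+\gamma)\cdot|\{i:\rho_i<t\}| .
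\end{equation}

\begin{lemma}\label{trackload-lem}
For every ordering, track $i$, level $\ell$ and position $t$:
\begin{itemize}
\item[(a)] $L_i(t)\ge0$;
\item[(b)] if $\tau_{i,\ell}\le t$, then $L_i(t)\ge c_{i,\ell}$;
\item[(c)] if $\tau_{i,\ell}=t$, then $L_i(t)\ge c_{i,\ell}+g_\ell$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $\tau_{i,j}$ is nondecreasing in $j$, there are $0\le h\le h'\le m$ such that $\tau_{i,j}<t$ holds exactly for $j\le h$, and $\tau_{i,j}\le t$ holds exactly for $j\le h'$. All vertices of $B_{i,1}\cup\dots\cup B_{i,h'}$ have positions at most $t$. Therefore
\[
L_i(t)\ \ge\ \sum_{j\le h'}(g_j+p_{i,j})-\sum_{j\le h}g_j\ =\ c_{i,h'}+\sum_{h<j\le h'}g_j .
\]
This gives (a). In case (b) we have $\ell\le h'$, and in case (c) we have $h<\ell\le h'$. Both claims follow because $c_{i,j}$ increases with $j$.\qed
\end{proof}

\begin{theorem}\label{tw-reduction-thm}
The graph $G$ has an independent set of size $k$ if and only if $\tw(H_{G,k})\le|A|+\sigma-1$. In this case also $\pw(H_{G,k})\le|A|+\sigma-1$.
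\end{theorem}

\begin{proof}
($\Rightarrow$) Let $S$ be an independent set of size $k$. We show that the ordering $\pi_S$ has $L(t)\le\sigma$ at every position $t$. If $t$ is a position of $B_{i,\ell}$, then $L_i(t)\le c_{i,\ell}+g_\ell$. If $t$ is not a position of $B_j$, then $L_j(t)=c_{j,h}$, where $h$ is the number of crowds of $B_j$ that precede $t$. We apply~\eqref{load-eq} in each phase.
\begin{itemize}
\item \textbf{$t$ is a position of $B_{i,\ell}$ with $i\in S$.} Only tracks of $S$ have been started, and none of them has gone beyond level $\ell$. By Lemma~\ref{levels-lem},
\[
L(t)\le c_\ell(S)+g_\ell\le2k\ell+1+g_\ell=\sigma .
\]
\item \textbf{$t$ is a position of $P_0$.} Then $L(t)\le2mk+k\gamma\le\sigma$.
\item \textbf{$t$ is a position of $B_{i,\ell}$ with $i\notin S$.} At least $k$ tracks $j$ have been finished, and each of them has $\rho_j<t$. Each contributes $2m-(2m+\gamma)=-\gamma$, while the gate contributes $k\gamma$. Tracks that have not been started contribute $0$. Hence
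\[
L(t)\le c_{i,\ell}+g_\ell\le2\ell+1+g_\ell\le\sigma .
\]
\end{itemize}
So $|X_t|\le|A|+\sigma$ for all $t$. Since $|B|\ge g_1>k\gamma$, each of the last three bags of Observation~\ref{extend-obs} has at most $|B|+2k\gamma$ vertices. Moreover $|A|-|B|=n(2m+\gamma)-2mn=n\gamma$, and thus $|B|+2k\gamma\le|A|+k\gamma\le|A|+\sigma$. It follows that $\tw(H_{G,k})\le\pw(H_{G,k})\le|A|+\sigma-1$.

\medskip

($\Leftarrow$) The crowds $P_0,\dots,P_3$ have equal sizes. Partition their union into $k\gamma$ paths, each with one vertex in every $P_j$, and contract each path into its vertex in $P_0$. The result is the core $F$. Thus $\tw(F)\le|A|+\sigma-1$, and by Lemma~\ref{cobip-lem} some ordering $\pi$ has $L(t)\le\sigma$ for all $t$.

The positions $\tau_{1,m},\dots,\tau_{n,m}$ and $t_0$ are pairwise distinct. Let $S$ consist of the $k$ indices $i$ with the smallest values $\tau_{i,m}$, and let $t^*=\tau_{i^*,m}$ be the largest of these $k$ values.

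We first show that $t_0>t^*$. Suppose that $t_0<t^*$, and evaluate~\eqref{load-eq} at $t^*$. The gate contributes $k\gamma$. The inequality $\rho_i<t^*$ holds exactly for the $k-1$ indices $i\in S\setminus\{i^*\}$, and these have $L_i(t^*)\ge2m$ by Lemma~\ref{trackload-lem}(b). Furthermore $L_{i^*}(t^*)\ge g_m$ by Lemma~\ref{trackload-lem}(c), and all other tracks have nonnegative load. Therefore
\[
L(t^*)\ge k\gamma-(k-1)\gamma+g_m=\sigma+1,
\]
a contradiction. So $t_0>t^*$, and the last term of~\eqref{load-eq} vanishes for all $t\le t^*$.

Now fix a level $\ell$ and let $t=\max_{i\in S}\tau_{i,\ell}$. Then $t\le t^*$. Apply Lemma~\ref{trackload-lem}(c) to the track that attains the maximum, (b) to the other tracks of $S$, and (a) to the remaining tracks. This gives
\[
\sigma\ge L(t)\ge c_\ell(S)+g_\ell ,
\]
that is, $c_\ell(S)\le2k\ell+1$. As this holds for every level, $S$ is independent by Lemma~\ref{levels-lem}.\qed
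\end{proof}

Both problems in the next theorem belong to NP. Their hardness follows from Theorem~\ref{tw-reduction-thm} and Lemma~\ref{udg-lem}.

\begin{theorem}\label{tw-thm}
\textsc{Treewidth} and \textsc{Pathwidth} are NP-complete on unit disk graphs. This holds even for graphs that are covered by four cliques and are given with a representation whose centers lie in a $4\times2.5$ rectangle.
\end{theorem}

\section{Minimum fill-in on unit disk graphs}\label{fill-sec}

The second reduction uses the same layout with different crowd sizes. By Lemma~\ref{cobip-lem}, we now have to control a sum over $A$ rather than a maximum load. The leading term of this sum will force exactly $k$ tracks to precede the gate, and the next term will count the edges of $G$ among them. Put
\[
w=2k-1,\qquad q=2mn+w,\qquad N=mq^2 .
\]
Let $H'_{G,k}$ be the inflation with
\[
|B_{i,\ell}|=p_{i,\ell},\qquad|A_{i,\ell}|=(N+m+1-\ell)\,p_{i,\ell},\qquad|R_i|=2N,\qquad|P_0|=w,
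\]
and $|P_1|=|P_2|=|P_3|=Z$, where $Z=(|A|+q)^2$. Its size is polynomial in $n$. In this section $F$ denotes its core. Note that $|B_i|=2m$ and $|D|=q$, so that $Z=|V(F)|^2$.

The minimum fill-in is not monotone under contractions, so we need a new argument to pass from the inflation to its core.

\begin{lemma}\label{fillcore-lem}
We have $\mf(H'_{G,k})=\mf(F)+w|B|+2wZ$, and this value is attained by an interval supergraph.
\end{lemma}

\begin{proof}
Write $H=H'_{G,k}$. Take an ordering of minimum cost, and turn the bags of Observation~\ref{extend-obs} into cliques. This adds $\mf(F)+w|B|$ edges inside $V(F)$, and $2wZ$ edges between $P_0$ and $P_2\cup P_3$. The result is an interval supergraph with the stated number of fill edges. Since $V(F)$ contains fewer than $Z$ pairs, we also get $\mf(H)<(2w+1)Z$.

For the lower bound, let $T$ be a triangulation of $H$ with $\mf(H)$ fill edges. For $j=0,1,2,3$ in turn, choose a vertex $x_j\in P_j$ with the fewest neighbors in $T$ outside $P_j$. Delete the other vertices of $P_j$ and insert them again as twins of $x_j$. This step keeps $T$ a triangulation of $H$ and does not increase its number of edges. The crowds treated earlier still consist of twins. We may thus assume that each $P_j$ consists of twins in $T$.

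The vertices $x_1$ and $x_3$ are not adjacent in $T$, since otherwise there would be $Z^2\ge(2w+1)Z$ fill edges. Suppose that, for every $i$, the vertex $x_2$ is adjacent in $T$ to all of $B_i$ or to all of $R_i$. Then it has at least $2mn\ge2w+1$ neighbors in $A\cup B$, which again gives $(2w+1)Z$ fill edges. So for some $i$ there are $b\in B_i$ and $r\in R_i$, neither of which is adjacent to $x_2$ in $T$.

Apply Observation~\ref{cycle-obs} at $x_2$ to the cycle $x_0x_1x_2x_3br$. It shows that $x_0x_2$ is an edge of $T$. Applying it at $x_2$ to the cycle $x_0x_2x_3br$ then shows that $x_0x_3$ is an edge of $T$. These two edges account for $2wZ$ fill edges. Consequently $x_3$ has no neighbor in $A$, since one such neighbor would cost $Z$ further fill edges.

Finally, take any $j$, any $b'\in B_j$ and any $r'\in R_j$. The cycle $x_0x_3b'r'$ has a chord in $T$, and this chord can only be $x_0b'$. Hence $P_0$ is complete to $B$ in $T$, and $T[V(F)]$ is a triangulation of $F$. It contains at least $\mf(F)+w|B|$ edges that are not in $H$, in addition to the $2wZ$ edges counted above.\qed
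\end{proof}

We turn to the cost of an ordering $\pi$. The vertices of $B_{i,\ell}$ have distinct positions, all at most $\tau_{i,\ell}$. Therefore
\[
p_{i,\ell}\,\tau_{i,\ell}\ \ge\ \sum_{b\in B_{i,\ell}}\pi(b)+\binom{p_{i,\ell}}{2},
\]
with equality if $\pi=\pi_S$ for some $S$. Multiply by $N+m+1-\ell$, sum over all $i$ and $\ell$, and add the cost $2N\sum_i\rho_i$ of the crowds $R_i$. We obtain
\begin{equation}\label{cost-eq}
\cost(\pi)\ \ge\ K+N\Phi(\pi)+\Psi(\pi),
\end{equation}
again with equality for every $\pi_S$. Here $K=\sum_{i,\ell}(N+m+1-\ell)\binom{p_{i,\ell}}{2}$ does not depend on $\pi$, and
\[
\Phi(\pi)=\sum_{b\in B}\pi(b)+2\sum_{i=1}^n\rho_i,\qquad
\Psi(\pi)=\sum_{\ell=1}^m\ \sum_{i=1}^n\ \sum_{b\in B_{i,1}\cup\dots\cup B_{i,\ell}}\pi(b).
\]

\begin{definition}\label{regular-def}
Let $S$ be a set of $k$ vertices of $G$. An ordering is \emph{$S$-regular} if $\bigcup_{i\in S}B_i$ occupies the first $2mk$ positions, $P_0$ occupies the next $w$ positions, and every $B_i$ with $i\notin S$ occupies consecutive positions.
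\end{definition}

In particular, $\pi_S$ is $S$-regular.

\begin{lemma}\label{Phi-lem}
Let $\Phi^*=\binom{q+1}{2}-\binom{w+1}{2}+2nw+2mn(n+1)-2mk^2$. Every ordering $\pi$ satisfies $\Phi(\pi)\ge\Phi^*$, with equality if and only if $\pi$ is $S$-regular for some $S$.
\end{lemma}

\begin{proof}
Rename the tracks so that $\rho_1\le\dots\le\rho_n$. Let $y_j\in\{0,\dots,2m\}$ be the number of vertices of $B_j$ whose position is smaller than $t_0$. Then $t_0=w+\sum_jy_j$. The vertices of $P_0$ have distinct positions, all at most $t_0$, so
\begin{equation}\label{sumpos-eq}
\sum_{b\in B}\pi(b)=\binom{q+1}{2}-\sum_{x\in P_0}\pi(x)\ \ge\ \binom{q+1}{2}-wt_0+\binom{w}{2}.
\end{equation}
Equality holds exactly when $P_0$ occupies consecutive positions. The first $\rho_j$ positions contain $P_0$, the sets $B_1,\dots,B_j$, and at least $y_h$ vertices of each $B_h$ with $h>j$. Hence
\begin{equation}\label{rho-eq}
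\rho_j\ \ge\ w+2mj+\sum_{h>j}y_h .
\end{equation}
In $\Phi$, these bounds give $y_j$ the coefficient $2(j-1)-w=2j-2k-1$. Altogether,
\[
\Phi(\pi)\ \ge\ \Phi^*+2mk^2+\sum_{j=1}^n(2j-2k-1)\,y_j .
\]
The coefficients are negative for $j\le k$ and positive for $j>k$, and the negative ones sum to $-k^2$. So the last sum is at least $-2mk^2$, with equality exactly when $y_j=2m$ for $j\le k$ and $y_j=0$ for $j>k$. This proves $\Phi(\pi)\ge\Phi^*$.

Suppose that $\Phi(\pi)=\Phi^*$. Then the $y_j$ have the values just described, and~\eqref{sumpos-eq} and~\eqref{rho-eq} are tight. Thus $B_1\cup\dots\cup B_k$ comes first, followed by $P_0$. For each $j>k$, the first $w+2mj$ positions hold exactly $P_0\cup B_1\cup\dots\cup B_j$. So $\pi$ is $\{1,\dots,k\}$-regular. Conversely, for a regular ordering all the inequalities above are tight.\qed
\end{proof}

\begin{lemma}\label{Psi-lem}
There is an integer $\Psi^*<N$, computable from $n$ and $k$ in time polynomial in $n$, such that for every set $S$ of $k$ vertices and every $S$-regular ordering $\pi$,
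\[
\Psi(\pi)\ \ge\ \Psi(\pi_S)=\Psi^*+2e(S).
\]
\end{lemma}

\begin{proof}
For $i\notin S$, let $o_i$ be the number of positions that precede $B_i$. In some order, these numbers are $w+2mj$ for $j=k,\dots,n-1$. Fix a level $\ell$. The crowds $B_{i,h}$ with $i\in S$ and $h\le\ell$ contain $c_\ell(S)$ vertices, whose positions are distinct. For each $i\notin S$, the crowds $B_{i,h}$ with $h\le\ell$ contain $c_{i,\ell}$ vertices, whose positions are distinct and larger than $o_i$. Therefore
\begin{equation}\label{Psi-eq}
\Psi(\pi)\ \ge\ \sum_{\ell=1}^m\binom{c_\ell(S)+1}{2}+\sum_{i\notin S}\ \sum_{\ell=1}^m\left(o_i\,c_{i,\ell}+\binom{c_{i,\ell}+1}{2}\right).
\end{equation}
For $\pi_S$, each of these sets of vertices takes the earliest possible positions, so~\eqref{Psi-eq} holds with equality.

By Lemma~\ref{levels-lem} applied to $\{i\}$, the sums $\sum_\ell c_{i,\ell}$ and $\sum_\ell c_{i,\ell}^2$ depend only on $n$. Hence the second term of~\eqref{Psi-eq} depends only on $n$ and $k$. By Lemma~\ref{levels-lem} applied to $S$, the first term equals $2e(S)$ plus a number that depends only on $n$ and $k$. Let $\Psi^*$ be the sum of these two explicit constants. Then $\Psi^*=\Psi(\pi_S)-2e(S)$ is an integer, and $\Psi^*\le m\binom{q+1}{2}<N$.\qed
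\end{proof}

\begin{theorem}\label{fill-reduction-thm}
The graph $G$ has an independent set of size $k$ if and only if
\[
\mf(H'_{G,k})\ \le\ K+N\Phi^*+\Psi^*-e(A,D)+w|B|+2wZ .
\]
\end{theorem}

\begin{proof}
By Lemmas~\ref{cobip-lem} and~\ref{fillcore-lem}, the inequality holds exactly when some ordering has cost at most $K+N\Phi^*+\Psi^*$.

($\Rightarrow$) Let $S$ be an independent set of size $k$. Then~\eqref{cost-eq} is tight for $\pi_S$, and Lemmas~\ref{Phi-lem} and~\ref{Psi-lem} give $\cost(\pi_S)=K+N\Phi^*+\Psi^*$.

($\Leftarrow$) Let $\pi$ have cost at most $K+N\Phi^*+\Psi^*$. By~\eqref{cost-eq},
\[
N\bigl(\Phi(\pi)-\Phi^*\bigr)+\Psi(\pi)\ \le\ \Psi^*\ <\ N .
\]
Since $\Psi(\pi)\ge0$ and $\Phi(\pi)-\Phi^*$ is a nonnegative integer, we get $\Phi(\pi)=\Phi^*$ and $\Psi(\pi)\le\Psi^*$. By Lemma~\ref{Phi-lem}, the ordering $\pi$ is $S$-regular for some set $S$ of size $k$. Lemma~\ref{Psi-lem} now gives $e(S)=0$.\qed
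\end{proof}

The bound in Theorem~\ref{fill-reduction-thm} is computable in polynomial time. By Lemma~\ref{fillcore-lem}, restricting to interval supergraphs does not change the optimum. Together with Lemma~\ref{udg-lem} and membership in NP, this yields our second main result.

\begin{theorem}\label{fill-thm}
\textsc{Minimum Fill-In} and \textsc{Interval Completion} are NP-complete on unit disk graphs. This holds even for graphs that are covered by four cliques and are given with a representation whose centers lie in a $4\times2.5$ rectangle.
\end{theorem}

\section{Concluding Remarks}\label{conclusions-sec}

We have shown that optimal triangulations of unit disk graphs are NP-hard to find, both for the clique number and for the number of edges. Both reductions use one layout of six clusters, and the instance enters only through the multiplicities of the disks. The results carry over to every larger class, such as disk graphs and pseudo-disk graphs.

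Three restrictions are not covered. The detour raises the clique cover number of our graphs above two, and we do not know whether the problems are hard on co-bipartite unit disk graphs. Lemma~\ref{udg-lem} relies on the curvature of the circle, so unit square graphs would need another layout. Finally, the crowds are large cliques, and the reductions therefore give no information about planar graphs or about unit disk graphs of bounded degree.

\end{document}
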